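\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\itshape Convergence of the high-temperature series of the
three-dimensional Ising model beyond the Bethe bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high-temperature series of the simple cubic Ising model are proved to
converge for $|\tanh\beta J|<0.2028$, past the Bethe value $1/5$. For
complex couplings and complex fields together, the largest zero-free
polydiscs allowed by the coordination number are found exactly.
\end{abstract}

Perk \cite{perk,perk2} proved that the reduced free energy $\beta f$ and
the correlation functions of the simple cubic Ising model are analytic in
$t=\tanh\beta J$ for $|t|<0.1316\cdots$, and noted that a small field may
be added. The largest disc obtained since, as far as I know, has radius
$\tan(\pi/20)=0.1583\cdots$. It follows from the radius $\tan(\pi/4d)$
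proved in \cite{ggh} for all graphs with coordination numbers at most
$d+1$. For large $d$ or large girth, Patel, Regts and Stam \cite{prs} come
close to $1/d$, the critical point of the Bethe lattice. They also point
out that a radius depending on $d$ alone cannot exceed $1/d$ unless
$\rm P=NP$. The results of \cite{lss,ott} give thin neighborhoods of real
intervals, which do not determine a radius of convergence.

Here we pass the value $1/d$ by using the loops of the lattice. For a finite
set $E$ of bonds write
\begin{equation}
Z=2^{-N}\sum_{\sigma}\prod_{e=xy\in E}(1+t_e\sigma_x\sigma_y)
\prod_x(1+s_x\sigma_x),
\end{equation}
where $N$ is the number of sites, and $t_e=\tanh\beta J_e$ and
$s_x=\tanh\beta H_x$ are arbitrary complex numbers.%
\footnote{The orthorhombic lattice is thus included. All graphs are
simple, and $\langle\cdots\rangle$ is the normalized average, defined
when $Z\ne0$.}
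The first result is that {\itshape in zero field, for every finite set of
bonds of the simple cubic lattice,}
\begin{equation}
Z\ne0\quad\hbox{\itshape if}\quad|t_e|<0.2028\quad
\hbox{\itshape for all }e.
\label{main}\end{equation}
{\itshape Consequently $\beta f$ and all correlation functions of the
infinite lattice are analytic for $|t|<0.2028$, and their series in $\beta$
converge for $|\beta J|\le1/5$.} The exact radius is expected to be
$\tanh\beta_{\rm c}J\approx0.2181$, using the critical point estimated in
\cite{fxl}. I do not reach that value.

The second result concerns the field. For $d\ge2$ and $0<r<1/d$ let
\begin{equation}
\theta(r)=\varphi-d\arctan(r\tan\varphi),\qquad
\varphi=\arctan\sqrt{\frac{1-dr}{r(d-r)}}.
\label{theta}\end{equation}
Then {\itshape on every finite graph with coordination numbers at most
$d+1$,}
\begin{equation}
Z\ne0\quad\hbox{\itshape if}\quad|t_e|<r,\quad|s_x|\le\tan\theta(r)
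\quad\hbox{\itshape for all }e,x,
\label{field}\end{equation}
{\itshape and for no $r$ can $\theta(r)$ be increased.} The angle
$\theta(r)$ is the Yang--Lee edge of the Bethe lattice. For a uniform real
ferromagnetic coupling, this gap is due to Peters and Regts \cite{pr}. The
earlier region for complex couplings in \cite{bb} allows any real field,
but only small imaginary parts of the couplings and fields.

\section*{Comments 1: A criterion from self-avoiding walks}

Both proofs start from a standard identity. Let a prime refer to the system
without the bond $e=xy$, and suppose $Z'\ne0$. Since $\sigma_x^2=1$,
\begin{equation}
Z=Z'\,\bigl(1+t_e\langle\sigma_x\sigma_y\rangle'\bigr),\qquad
\langle\sigma_xF\rangle=
\frac{\langle\sigma_xF\rangle'+t_e\langle\sigma_yF\rangle'}
{1+t_e\langle\sigma_x\sigma_y\rangle'},
\label{bond}\end{equation}
where the second equation holds for any function $F$ of the spins once
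$Z\ne0$. With $F=\sigma_z$ it involves pair correlations only.

For real ferromagnetic couplings the denominator is at least 1. Pair
correlations are then bounded by sums over self-avoiding walks
\cite{fisher,qiu}. For complex couplings the denominator can be smaller
than 1 in modulus. We shall pay for it with the walks that return to an
earlier site, and show that they more than cover the cost.%
\footnote{Taking the bonds at a site in succession is borrowed from
Weitz \cite{weitz}. Trading denominators for returning walks is in the
spirit of loop erasure and restoration \cite{hss}.}

Set all fields to zero. Let the lattice be an infinite connected graph in
which every site has $d+1\ge3$ neighbors. Fix $r>0$ and put
\begin{equation}
\lambda_1=\tfrac13(2d-1)r,\qquad\lambda_2=(d-1)r\ge\lambda_1.
\end{equation}
Suppose that a number $w(\omega)$ is attached to every self-avoiding walk
$\omega=(x_0,\ldots,x_n)$ with $n\ge1$. For each of the $d$ neighbors
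$v\ne x_{n-1}$ of $x_n$ define
\begin{equation}
c(\omega,v)=\begin{cases}
\lambda_1&\hbox{if }v\in\{x_1,\ldots,x_{n-2}\},\\
\lambda_2&\hbox{if }v=x_0,\\
w(\omega v)&\hbox{otherwise,}
\end{cases}
\end{equation}
where $\omega v$ is $\omega$ extended by $v$. The criterion is that
{\itshape $Z\ne0$ for every finite $E$ with all $|t_e|<r$, provided that
for all walks}
\begin{equation}
w(\omega)\ge\lambda_2,\qquad
w(\omega)\ge r\sum_vc(\omega,v),\qquad
w(x_0,x_1)\le1.
\label{crit}\end{equation}
Note that (\ref{crit}) implies $\lambda_2\le1$.

For the proof, give each site $y$ a charge $\kappa(y)\ge0$ and write
\begin{equation}
\|x\|_{E,\kappa}=\sum_{y\ne x}|\langle\sigma_x\sigma_y\rangle_E|\,\kappa(y).
\end{equation}
The sum is finite, as sites not touched by $E$ carry independent spins. Let
$\deg_Ey$ be the number of bonds of $E$ at $y$, and let $O$ be a set of
sites, called old. We say that $(E,\kappa,O)$ is {\itshape admissible} if
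\begin{equation}
\begin{aligned}
&\kappa(y)+\deg_Ey\le d&&\hbox{for }y\in O,\\
&\kappa(y)\le\lambda_2\,\#\{z\in O:\ z\hbox{ neighbor of }y,\ yz\notin E\}
&&\hbox{for }y\notin O.
\end{aligned}
\label{adm}\end{equation}
An {\itshape arrival} $x\to u$ is an admissible triple together with a
lattice bond $xu\notin E$, where $x\in O$, such that the condition
(\ref{adm}) at $y=u$ would still hold with $xu$ added to $E$. Its value is
\begin{equation}
b=r\bigl(\kappa(u)+\|u\|_{E,\kappa}\bigr).
\end{equation}
We prove two statements together by induction on the number of bonds:
\begin{itemize}
\item[(A)] $Z_E\ne0$, and $\|x\|_{E,\kappa}\le\deg_Ex$ whenever
$(E,\kappa,O)$ is admissible and $x\in O$.
\item[(B)] Every arrival with bond set $E$ has value $b\le1$.
\end{itemize}
Assume both for all smaller bond sets.

First consider (A), which is trivial for empty $E$. Let $x\in O$, and list
its $k\le d$ bonds $e_i=xu_i$ in any order. Put
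$E_i=E\setminus\{e_1,\ldots,e_i\}$, and let $\kappa_i$ agree with $\kappa$
except that
\begin{equation}
\kappa_i(x)=1,\qquad\kappa_i(u_l)=\kappa(u_l)+r(k-l)\quad\hbox{for }l<i.
\label{charge}\end{equation}
For $1\le i\le k$, the triple $(E_i,\kappa_i,O)$ gives an arrival
$x\to u_i$. Indeed, at $x$ we have $1+k-i\le d$. Each $u_l$ with $l<i$ has
lost a bond to an old site and gained a charge of at most $\lambda_2\le1$.
The site $u_i$ has lost a bond and gained nothing. By (B), the value $b_i$
of this arrival is at most 1.

Let $\tau_i=|t_{e_i}|$ and
$\gamma_i=|\langle\sigma_x\sigma_{u_i}\rangle_{E_i}|$. The term $y=x$ in
$b_i$ is $r\gamma_i$, so $\tau_i\gamma_i<1$. Thus $Z_E\ne0$ by
(\ref{bond}) if $k\ge1$. A nonempty finite $E$ always has a site with
$1\le k\le d$, because the lattice is infinite and connected. Taking this
site as $x$, with $O=\{x\}$ and $\kappa=0$, proves $Z_E\ne0$.

Returning to a general admissible triple, put
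$N_i=\|x\|_{E_i,\kappa_{i+1}}$. Then $N_0=\|x\|_{E,\kappa}$ and $N_k=0$.
Apply (\ref{bond}) to the bond $e_i$ of $E_{i-1}$ with $F=\sigma_y$, take
absolute values, and sum over $y\ne x$ with weights $\kappa_i(y)$. This
gives
\begin{align}
(1-\tau_i\gamma_i)N_{i-1}
&\le\bigl[N_i-r(k-i)\gamma_i\bigr]+\tau_i\bigl[b_i/r-\gamma_i\bigr]
\nonumber\\
&\le N_i+b_i-\tau_i\gamma_i(k-i+1).
\end{align}
Write $B_i=b_i+\cdots+b_k\le k-i+1$ and $B_{k+1}=0$. If $N_i\le B_{i+1}$,
the right-hand side is at most $(1-\tau_i\gamma_i)B_i$, so that
$N_{i-1}\le B_i$. Descending from $i=k$ we find, for every ordering of the
bonds,
\begin{equation}
\|x\|_{E,\kappa}\le b_1+\cdots+b_k\le k.
\label{step}\end{equation}
This proves (A).

Next consider (B). For an arrival at an old site $u$, (A) gives
\begin{equation}
b\le r\bigl(\kappa(u)+\deg_Eu\bigr)\le r(d-1)=\lambda_2.
\label{old}\end{equation}
Now take an arrival $x_0\to x_1$ with $x_1\notin O$. We may declare $x_1$
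old and set its charge to zero, since this preserves admissibility and does
not change $\|x_1\|$. Then (\ref{step}) bounds $\|x_1\|$ by the values of
arrivals at its neighbors. Repeat this for each of these arrivals whose
endpoint is not yet old, and so on. Each time, order the bonds uniformly at
random, independently of all earlier choices.

Below, $E$ and $O$ denote the original sets. The process runs over the
finitely many self-avoiding walks $\omega=(x_0,\ldots,x_n)$ whose part
$x_1,\ldots,x_n$ uses bonds of $E$ and avoids $O$. Each has a random value
$b(\omega)$. By (\ref{step}), $b(\omega)/r$ is at most the charge of $x_n$
on arrival plus the values of the arrivals $x_n\to v$. We divide this sum
among the $d$ neighbors $v\ne x_{n-1}$ of $x_n$. The site $x_{n-1}$ accounts
for no charge at $x_n$, by (\ref{charge}) if $n>1$ and by the definition of
an arrival if $n=1$. There are three cases.

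If $v\in O$, its share is at most $\lambda_2\le c(\omega,v)$. When
$x_nv\in E$ this is (\ref{old}). Otherwise the share is the part of the
original charge of $x_n$ that (\ref{adm}) allows for the missing bond.

If $v$ is neither in $O$ nor on $\omega$, its share is $b(\omega v)$ when
$x_nv\in E$, and zero otherwise.

Finally let $v=x_j$ with $1\le j\le n-2$. The share is zero unless
$x_jx_n\in E$. In that case, among the $k\le d$ bonds that were ordered at
$x_j$, let $x_jx_{j+1}$ have rank $i$ and $x_jx_n$ rank $l$. If $l<i$, the
second bond has been removed, and the share is the charge $r(k-l)$ left at
$x_n$. If $l>i$, that bond is still present and gives an arrival at $x_j$.
The quantity $\kappa(x_j)+\deg x_j$ was $1+k-i$ when the walk left $x_j$,
and later uses of (\ref{charge}) cannot increase it. The arrival removes one
more bond, so its value is at most $r(k-i)$ by the first inequality in
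(\ref{old}). In both cases the share is at most $r(k-\min\{i,l\})$. The
smaller of two distinct random ranks has mean $(k+1)/3$. Hence the mean
share is at most $r(2k-1)/3\le\lambda_1$.

Taking means and working backward from the longest walks, we see from
(\ref{crit}) that the mean of $b(\omega)$ is at most $w(\omega)$. The
original value $b(x_0,x_1)$ is not random, so it is at most
$w(x_0,x_1)\le1$. This proves (B) and the criterion.

\section*{Comments 2: The simple cubic lattice}

The criterion gives a radius above $1/d$ on every vertex-transitive lattice
whose connective constant $\mu$ is less than $d$. To see this, take
$1/d\le r<1/\mu$. Let $\chi(\omega)$ be the sum of $r^m$ over all
self-avoiding extensions of $\omega$ by $m\ge0$ steps. It is bounded by the
generating function of all self-avoiding walks from a site, which is finite.
Since $\chi(\omega)=1+r\sum_v\chi(\omega v)$, with $v$ running over the
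unvisited neighbors of the endpoint, the choice
\begin{equation}
w(\omega)=\lambda_2\bigl[1+(dr-1)\chi(\omega)\bigr]
\end{equation}
satisfies the first two conditions in (\ref{crit}). It tends uniformly to
$1-1/d$ as $r\downarrow1/d$, so the third holds for some $r>1/d$.

To obtain (\ref{main}) we use walks with a finite memory, as in
\cite{fs,pt}, keeping track of the loops of length four and six. We have
\begin{equation}
d=5,\qquad r=0.2028,\qquad\lambda_1=0.6084,\qquad\lambda_2=0.8112.
\end{equation}
Let $a,b,c$ be unit steps along three different axes, and
$\bar a,\bar b,\bar c$ their reversals. Each walk is assigned one of the
states in Table~1. Up to a symmetry of the cube, the word of that state is
a final segment of the steps from $x_1$ to $x_n$.

Walks with $n=1$ are in state 0, and the table gives the state after each
further step. For example, state 11 followed by $a$ ends in $b\bar aca$,
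which has the shape $abc\bar b$ of state 13. A dash marks the excluded
reversal. A star marks a step that closes a loop within the word, and so
returns to one of $x_1,\ldots,x_{n-2}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r|l|cccccc|c|r}
state&word&$a$&$\bar a$&$b$&$\bar b$&$c$&$\bar c$&$10^4S$&$10^4w$\\
\hline
0&empty&\multicolumn{6}{c|}{1 for all five steps}&49280&10000\\
1&$a$&2&--&3&3&3&3&48596&9856\\
2&$aa$&2&--&4&4&4&4&48496&9836\\
3&$ab$&3&7&5&--&6&6&47772&9690\\
4&$aab$&3&8&5&--&6&6&47648&9665\\
5&$abb$&4&10&2&--&4&4&48370&9810\\
6&$abc$&6&12&3&13&5&--&47423&9619\\
7&$ab\bar a$&--&9&3&$*$&11&11&44543&9034\\
8&$aab\bar a$&--&14&3&$*$&11&11&43933&8910\\
9&$ab\bar a\bar a$&--&2&4&15&4&4&47921&9719\\
10&$abb\bar a$&--&5&3&16&6&6&47035&9539\\
11&$ab\bar ac$&13&3&6&17&5&--&46966&9525\\
12&$abc\bar a$&--&5&6&18&3&19&46285&9387\\
13&$abc\bar b$&11&20&--&9&3&$*$&43966&8917\\
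14&$aab\bar a\bar a$&--&2&4&$*$&4&4&44915&9109\\
15&$ab\bar a\bar a\bar b$&$*$&3&--&5&6&6&44822&9090\\
16&$abb\bar a\bar b$&$*$&3&--&$*$&11&11&40908&8297\\
17&$ab\bar ac\bar b$&18&6&--&5&3&$*$&44033&8930\\
18&$abc\bar a\bar b$&19&3&--&5&6&$*$&43539&8830\\
19&$abc\bar a\bar c$&$*$&3&11&$*$&--&9&41102&8336\\
20&$abc\bar b\bar a$&--&5&13&3&6&$*$&44120&8948
\end{tabular}
\caption{States, successors and weights $w$. The number $S$ is the sum of
the weights of the five successors, a star counting as $\lambda_1$.}
\end{table}

Let $w(\omega)$ be the weight of the state of $\omega$. State 0 has weight
1, and all weights are at least $0.8297>\lambda_2$. An unstarred step may
also land on a visited site, but then $c(\omega,v)\le\lambda_2$ is below the
weight of the listed successor. Hence $\sum_vc(\omega,v)\le S$ in all cases.
Finally, $0.2028\,S\le w$ in each row, as one multiplication shows. So
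(\ref{crit}) holds and (\ref{main}) is proved.

\section*{Comments 3: The infinite lattice}

Take $t_e=t$ on a cube of $N$ sites with free boundaries, and $r=0.2028$.
Then
\begin{equation}
-\beta f_N=\log2+\frac{|E|}N\log\cosh\beta J+\frac1N\log Z,
\end{equation}
where $\log\cosh\beta J=-\frac12\log(1-t^2)$. The polynomial $Z$ has degree
at most $3N$, equals 1 at $t=0$, and has no zeros in $|t|<r$. Factoring it
gives
\begin{equation}
\frac1N\log Z=\sum_{n\ge1}a_nt^n,\qquad|a_n|\le\frac3{n\,r^n}.
\label{coef}\end{equation}

Odd correlations vanish. A product $\sigma_A$ of an even number of spins
can be written as $\prod_{xy\in D}\sigma_x\sigma_y$ for a fixed finite set
$D$ of bonds. For a cube containing $D$, consider the polynomial
\begin{equation}
P(\zeta)=\Bigl\langle\,\prod_{xy\in D}(1+\zeta\sigma_x\sigma_y)\Bigr\rangle.
\end{equation}
Apart from factors $1+t\zeta$, the inserted product replaces $t$ by
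$(t+\zeta)/(1+t\zeta)$ on $D$. By (\ref{main}), $P$ therefore has no zeros
for $|\zeta|<(r-|t|)/(1+r|t|)$. Since $P(0)=1$ and the coefficient of
$\zeta^{|D|}$ is $\langle\sigma_A\rangle$, we get
\begin{equation}
|\langle\sigma_A\rangle|\le\biggl(\frac{1+r|t|}{r-|t|}\biggr)^{|D|}.
\label{corr}\end{equation}

The bounds (\ref{coef}) and (\ref{corr}) do not depend on $N$. For small
real couplings and fields, the thermodynamic limits exist and are
independent of the boundary conditions \cite{fv}. By Vitali's theorem the
limits exist and are analytic throughout $|t|<r$. The statement about the
series in $\beta$ follows from $|\tanh K|\le\tan|K|$, valid for
$|K|<\pi/2$, and $\tan\frac15=0.20271\cdots<r$.

\section*{Comments 4: A complex magnetic field}

We prove (\ref{field}) in an inhomogeneous form, which the induction needs.
On a finite graph, let each bond have a radius $r_{xy}>0$ and each site an
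angle $\theta_x\in(0,\pi/2)$. Suppose that there are angles
$\varphi_{xy}\in(0,\pi/2)$, one for each direction of each bond, such that
\begin{equation}
\varphi_{xy}\ge\theta_x+\sum_{z\ne y}\alpha_{zx},\qquad
\varphi_{xy}+\alpha_{yx}<\frac\pi2.
\label{bethe}\end{equation}
Here $\alpha_{zx}=\arctan(r_{zx}\tan\varphi_{zx})$, and $z$ runs over the
neighbors of $x$. We claim that for $|t_e|<r_e$ and $|s_x|\le\tan\theta_x$,
\begin{equation}
Z\ne0,\qquad|\langle\sigma_x\rangle|\le\tan\Phi_x,\qquad
\Phi_x\equiv\theta_x+\sum_z\alpha_{zx}.
\label{claim}\end{equation}
Note that $\Phi_x<\pi/2$.

Again we use induction on the number of bonds. Without bonds $Z=1$, and an
isolated site always has $\langle\sigma_x\rangle=s_x$. For any other site
$x$, remove a bond $e=xy$, of radius $r$. The smaller system satisfies
(\ref{bethe}), and in it we write
\begin{equation}
m=\langle\sigma_x\rangle',\quad n=\langle\sigma_y\rangle',\quad
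g=\langle\sigma_x\sigma_y\rangle',\quad
X=\tan\Phi'_x,\quad Y=\tan\Phi'_y.
\end{equation}
Since $\Phi'_x\le\varphi_{xy}$ and $\Phi'_y\le\varphi_{yx}$, we have
$rX\le\tan\alpha_{xy}$, $rY\le\tan\alpha_{yx}$ and $\rho\equiv rXY<1$.

The smaller system still satisfies (\ref{bethe}) when $\theta_y$ is raised
by $\alpha_{xy}$, and this does not change $\Phi'_x$. We use this freedom to
insert a factor $1+\zeta\sigma_y$ with $|\zeta|=rX$. Up to a nonzero
constant, it replaces $s_y$ by $(s_y+\zeta)/(1+s_y\zeta)$, of modulus at
most $\tan(\theta_y+\alpha_{xy})$. The induction hypothesis at $x$ then
reads
\begin{equation}
|m+\zeta g|\le X\,|1+\zeta n|.
\end{equation}
Choose the phase of $\zeta$ so that the left-hand side equals $|m|+rX|g|$.
Doing the same with $x$ and $y$ interchanged, we obtain
\begin{equation}
\frac{|m|}X+r|g|\le1+\rho\,\frac{|n|}Y,\qquad
\frac{|n|}Y+r|g|\le1+\rho\,\frac{|m|}X.
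\end{equation}
With $M=\max\{|m|/X,|n|/Y\}$, it follows that $(1-\rho)M\le1-r|g|$. In
particular $|t_eg|<1$. Now (\ref{bond}), with $F=1$, gives $Z\ne0$ and
\begin{equation}
|\langle\sigma_x\rangle|\le\frac{M(X+rY)}{1-|t_eg|}
\le\frac{X+rY}{1-rXY}\le\tan(\Phi'_x+\alpha_{yx})=\tan\Phi_x.
\end{equation}
This proves (\ref{claim}).

Differentiation shows that the angle $\varphi$ in (\ref{theta}) maximizes
$\psi-d\arctan(r\tan\psi)$ over $0\le\psi<\pi/2$, and that the maximum
$\theta(r)$ is positive. Also $r\tan^2\varphi=(1-dr)/(d-r)<1$. Hence
$r_{xy}=r$, $\theta_x=\theta(r)$ and $\varphi_{xy}=\varphi$ satisfy
(\ref{bethe}), which proves (\ref{field}).

That (\ref{field}) cannot be improved follows from the known zeros of
Cayley trees, see \cite{pr}. We recall the argument. Take $t=r$ and
$s={\rm i}\tan\theta$ with $\theta(r)<\theta<\pi/2$. On the rooted tree of
depth $n$ with $d$ branches per site, the root has magnetization
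${\rm i}\tan\psi_n$, where
\begin{equation}
\psi_0=\theta,\qquad\psi_{n+1}=\theta+d\arctan(r\tan\psi_n),
\end{equation}
as long as these angles stay below $\pi/2$. Each step increases $\psi_n$ by
at least $\theta-\theta(r)$, so there is a first $n$ with $\psi_n\ge\pi/2$.
Lowering $\theta$ if necessary, we can make $\psi_n=\pi/2$. The partition
function of that tree is proportional to $\cos\psi_n$ and so vanishes. As
$\theta(r)$ is continuous, the same can be done with $t$ slightly below $r$.

On the simple cubic lattice, (\ref{coef}) now holds for every $r<1/5$ and
$|s|\le\tan\theta(r)$. Inserting $\prod_{x\in A}(1+\zeta\sigma_x)$ and
arguing as for (\ref{corr}) gives
$|\langle\sigma_A\rangle|\le[\cot(\theta(r)-\arctan|s|)]^{|A|}$ for any
finite set $A$. By Vitali's theorem, $\beta f$ and all correlations are
jointly analytic for $|t|<r$ and $|\beta H|<\theta(r)$. For example,
$\theta(0.1)=0.287\cdots$, and on the whole disc of \cite{perk} one may take
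$|\beta H|\le0.15$. As $r\to0$, the bound $\theta(r)$ tends to $\pi/2$, the
exact distance to the infinite-temperature zeros.

In conclusion, the zero-field series of the simple cubic Ising model
converge for $|t|<0.2028$, about 93\% of the expected radius. In a field,
(\ref{field}) gives the best polydiscs that the coordination number alone
can provide.

\end{document}
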